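# The Korteweg–de Vries equation with an attractive power-law tail: Long-time asymptotics via the Riemann–Hilbert approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior, in the zone $x=O(t^{1/(1+\alpha)})$, of solutions of the Korteweg–de Vries equation whose initial data have a tail $-c|x|^{-\alpha}$ at $-\infty$. Every exponent $0<\alpha<2$ is allowed, including the Coulomb case $\alpha=1$. Such data carry infinitely many solitons, whose eigenvalues accumulate at the edge of the continuous spectrum. We prove that the solution has size $t^{-\alpha/(1+\alpha)}$ on both sides of an explicit curve. It is a rarefaction wave on the left and a modulated elliptic wave on the right, and the phase of the elliptic wave is found up to $o(1)$.

**Keywords:** Korteweg–de Vries equation; long-time asymptotics; long-range potential; Riemann–Hilbert approach; dispersive shock wave.

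**Mathematics Subject Classification 2020:** 35Q53, 35Q15, 37K40, 34E20

## 1. Introduction

The nonlinear steepest descent method of Deift and Zhou [7] has led to a detailed description of the long-time behavior of the Korteweg–de Vries (KdV) equation
$$q_t-6qq_x+q_{xxx}=0,\qquad q(x,0)=q_0(x).\tag{1.1}$$
For rapidly decaying data, finitely many solitons travel to the right and radiation travels to the left. Between them lies a self-similar zone $x=O(t^{1/3})$, where the solution has size $t^{-2/3}$; see Ablowitz and Segur [1], Deift, Venakides and Zhou [5], and Grunert and Teschl [14].

Data that do not decay on one side have also been studied. A step produces the modulated elliptic wave predicted by Gurevich and Pitaevskii [16]; see Egorova *et al.* [9]. Girotti *et al.* [12] have analyzed a soliton gas, in which the eigenvalues are replaced by a continuum.

Much less is known about data that decay more slowly than $|x|^{-2}$. Grudsky and Rybkin [13, 22] have extended the inverse scattering transform to data that are short-range at $+\infty$ and essentially arbitrary at $-\infty$. They leave the long-time behavior of these solutions as an open problem; see [13, Sec. 12] and [22]. An attractive tail is a basic case. The operator $-\partial_x^2+q_0$ then has infinitely many eigenvalues accumulating at $0$, so that solitons and radiation never separate. What takes the place of the self-similar zone?

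In this paper we answer this question for the following data. Let $c>0$ and $0<\alpha<2$. The function $q_0$ is real and smooth, vanishes for $x\ge0$, and satisfies
$$q_0(-r)=-c\,r^{-\alpha}+\tilde q(r)\qquad\text{for } r>r_1.\tag{1.2}$$
Here $\tilde q$ is analytic in $\{|r|>r_1,\ |\arg r|<\pi\}$, and is $O(|r|^{-\beta})$ there for some $\beta>1+\alpha/2$. The tails $-c|x-x_0|^{-\alpha}$ and $-c(1+x^2)^{-\alpha/2}$ are examples. No smallness or genericity is assumed, and $q_0$ is arbitrary on a bounded interval.

By $q$ we mean a smooth solution of (1.1) all of whose derivatives are bounded on each strip $\mathbb R\times[0,t_0]$. Such a solution exists, with $q-q_0$ in every Sobolev space; see [10, 21].

Several results on infinitely many solitons or long-range data are available. Eckhardt [8] has shown that integrable reflectionless data resolve into solitons. Rybkin [23] has considered the long-time behavior for oscillating tails of Wigner–von Neumann type. An inverse scattering transform for $L^2$ data is developed in [27], where the logarithmic displacement of a soliton on a Coulomb tail is obtained. As far as we know, the zone where the solitons meet the radiation has not been described for any data of the form (1.2).

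Our purpose is to find the solution in this zone. We use three techniques from earlier work:

- the $g$-function of Lax and Levermore [19] and of Deift, Venakides and Zhou [6];
- the division of a discrete spectrum into void, band and saturated parts, and the removal of its poles, as in Baik *et al.* [2] and Bleher and Liechty [3];
- the treatment of a piece of continuous spectrum and the adjacent discrete band as a single band, due to Wu, Lin, Xu and Zhao [25] for the sieved Pollaczek polynomials. Such a band occurs here in the rarefaction region.

Two technical points deserve mention. First, we approximate the transfer matrix of the Lax pair, which is entire in the spectral parameter. As a result, no local parametrix is needed at the accumulation point. Second, reflection is nearly total at low energy. This causes a $\ln t$ term in the phase, and calls for parabolic cylinder functions whose index grows like $\ln t$.

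The main theorem is stated in Section 2. In Section 3 we set up the Riemann–Hilbert problem (RHP) and analyze its data near the accumulation point. The poles are removed in Section 4, and the endpoints and the $\phi$-function are studied in Section 5. Section 6 contains the steepest descent analysis, and the theorem is proved in Section 7. In Section 8 we discuss special cases and make a comparison with known results.

## 2. Main results: Asymptotic approximations for $x=O(t^{1/(1+\alpha)})$

We first fix the scales and some auxiliary functions. Put
$$\varepsilon^2=c^{\frac1{1+\alpha}}\,t^{-\frac{\alpha}{1+\alpha}},\qquad \lambda=\varepsilon^3t,\qquad \xi=\frac{x}{\varepsilon^2t}=\frac{x}{(ct)^{1/(1+\alpha)}},\qquad \gamma=\frac1\alpha-\frac12 .$$
Then $\varepsilon\to0$ and $\lambda=c^{1/\alpha}\varepsilon^{-2\gamma}\to\infty$ as $t\to\infty$. The action of the tail is
$$n(\zeta)=\int_0^{\zeta^{-1/\alpha}}\sqrt{r^{-\alpha}-\zeta}\;dr=n(1)\,\zeta^{-\gamma}.$$
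The two regions of the theorem are separated by
$$\xi_c=-6(1+\alpha)A_c,\qquad\text{where } A_c=(12+6\alpha)^{-\alpha/(1+\alpha)}.$$

For $\xi<\xi_c$, let $A\in(0,A_c)$ be the unique positive root of
$$\xi=6A-A^{-1/\alpha}.\tag{2.1}$$

For $\xi>\xi_c$ we need two endpoints $0<B<A$. With $w_\mu(s)=|(s-1)(s-\mu)/s|^{1/2}$, define
$$J_0(\mu)=\int_1^\infty\frac{s^{-\gamma-1}}{w_\mu(s)}\,ds,\qquad J_1(\mu)=\int_1^\infty\frac{s^{-\gamma-1}}{w_\mu(s)}\,\frac{\int_0^\mu w_\mu(\tau)(s-\tau)^{-1}d\tau}{\int_0^\mu w_\mu(\tau)\,d\tau}\,ds.$$
For $0<\mu<1$ set
$$A^{1+1/\alpha}=\frac{J_1(\mu)}{12J_0(0)},\qquad B=\mu A,\qquad \xi=6(A+B)-A^{-1/\alpha}\frac{J_0(\mu)}{J_0(0)}.\tag{2.2}$$
It is shown in Section 7 that $\mu\mapsto\xi$ is an increasing homeomorphism of $(0,1)$ onto $(\xi_c,\infty)$.

Apart from $c$ and $\alpha$, the initial data enter through two real constants. Let $f$ be the solution of $f''=q_0f$ with
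$$f(x)\sim\big(c|x|^{-\alpha}\big)^{-1/4}\exp\Big\{-\frac{2i\sqrt c}{2-\alpha}|x|^{1-\alpha/2}-\frac{\pi i}4\Big\},\qquad x\to-\infty.\tag{2.3}$$
Then $\operatorname{Im}(f'\bar f)\equiv1$, so that $f'(0)\ne0$. We define $\rho>0$ and $\delta\in\mathbb R$ by
$$f'(0)=\sqrt{2/\rho}\;e^{i\delta}.$$

Finally, let $K$ and $K'$ be the complete elliptic integrals of the first kind with parameters (squared moduli) $\mu$ and $1-\mu$, and let
$$\begin{aligned}\Theta={}&\lambda\sqrt A\,\Big\{\xi-2(A+B)-\frac1\pi\int_A^\infty\frac{n(s)\,ds}{\sqrt{s(s-A)(s-B)}}\Big\}\\&-\frac{K'}{\pi}\ln\!\big(2\rho\,\varepsilon\,(AB)^{1/4}\big)+K\Big(1-\frac{2\delta}\pi\Big).\end{aligned}\tag{2.4}$$

**Theorem 1.** *Let $q_0$ be as in Section 1. The following hold as $t\to+\infty$.*

(i) *Uniformly for $\xi$ in compact subsets of $(-\infty,\xi_c)$, with $A$ given by (2.1),*
$$q(x,t)=-\varepsilon^2\big(A+o(1)\big).\tag{2.5}$$

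(ii) *Uniformly for $\xi$ in compact subsets of $(\xi_c,\infty)$, with $A$, $B$ and $\mu$ given by (2.2),*
$$q(x,t)=\varepsilon^2\big(A-B-2A\operatorname{dn}^2(\Theta\,|\,\mu)+o(1)\big).\tag{2.6}$$

The theorem does not cover the transition at $\xi=\xi_c$, and no uniformity is claimed as $\xi\to\pm\infty$.

## 3. The RHP and its data near the accumulation point

### 3.1 The transfer matrix

Equation (1.1) is the compatibility condition of
$$T_x=\begin{pmatrix}0&1\\ q+z&0\end{pmatrix}T,\qquad T_t=\begin{pmatrix}-q_x&2q-4z\\ (2q-4z)(q+z)-q_{xx}&q_x\end{pmatrix}T.\tag{3.1}$$
Let $T(x,t;z)$ be the solution with $T(0,0;z)=I$. It is entire in $z$, and $\det T=1$. After conjugation by $\operatorname{diag}(1,|z|^{1/2})$ the coefficients in (3.1) are $O(|z|^{3/2})$. Hence $T$ has order at most $3/2$.

The energy is $-z$, so the continuous spectrum corresponds to $z\le0$. We write $\kappa=\sqrt z$ and $[a,b]=\det(a,b)$.

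For non-real $z$, let $(1,\mp m_\pm(x,t;z))^T$ be the Weyl vectors of $q(\cdot,t)$. These are the Cauchy data at $x$ of the solutions that are square integrable at $\pm\infty$. On each non-real ray we have the standard expansion [11]
$$m_\pm=\kappa+\frac{q}{2\kappa}\pm\frac{q_x}{4\kappa^2}+O(\kappa^{-3}),\qquad z\to\infty,\tag{3.2}$$
locally uniformly in $(x,t)$.

At $(x,t)=(0,0)$ we have $m_+=\kappa$, and we write $m=m_-$. The function $m$ is meromorphic off $(-\infty,0]$ and maps the upper half-plane into itself. Moreover $m\sim\kappa$ at infinity in closed subsectors of $|\arg z|<\pi$. Put
$$e=\begin{pmatrix}1\\-\kappa\end{pmatrix},\qquad e^*=\begin{pmatrix}1\\ \kappa\end{pmatrix},\qquad u=\begin{pmatrix}1\\ m\end{pmatrix},\qquad \hat u=\frac{u}{m+\kappa},$$
so that $[e,\hat u]=1$.

The coefficients of the $t$-equation in (3.1) are bounded uniformly in $x$. By Gronwall's inequality, square integrability at either end persists in time. Thus $Te$ and $T\hat u$ are multiples of the two Weyl vectors at $(x,t)$.

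By (3.1), the first components of these vectors have logarithmic derivatives $\mp m_\pm$ in $x$, and $-q_x\mp(2q-4z)m_\pm$ in $t$. Inserting (3.2) and writing $\theta=\kappa x-4\kappa^3t$, we obtain on non-real rays
$$T\,(e,\hat u)=\begin{pmatrix}1+O(\kappa^{-1})&1+O(\kappa^{-1})\\ -\kappa+O(1)&\kappa+O(1)\end{pmatrix}\begin{pmatrix}e^{-\theta}&0\\0&e^{\theta}/(2\kappa)\end{pmatrix},\tag{3.3}$$
$$(Te)_1\,(T\hat u)_1=\frac1{m_++m_-}=\frac1{2\kappa}\Big(1-\frac{q(x,t)}{2z}+o(z^{-1})\Big).\tag{3.4}$$

The matrix $T(e,\hat u)$ solves a RHP with a jump on $(-\infty,0)$, poles at the infinitely many zeros of $m+\kappa$, and the normalization (3.3). The jump and residue conditions express that $T$ is entire, and we use them only in this form.

### 3.2 The Weyl solution near $z=0$

Let $v=(f(0)/f'(0),\,1)^T$. From $\operatorname{Im}(f'\bar f)=1$ we have
$$[\bar v,v]=i\rho,\qquad\text{and}\qquad [e,v]=[e,\bar v]=1\quad\text{at } z=0.\tag{3.5}$$
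The next lemma uses solutions that are recessive in rotated sectors, in the manner of Sibuya [24].

**Lemma 1.** *There are $\vartheta_0>0$ and a vector function $F(z)$, analytic in the sector $0<\arg z<2\pi+\vartheta_0$ of the logarithmic surface, with the following properties.*

(a) *$F(z)\to v$ as $z\to0$, uniformly in closed subsectors.*

(b) *$F$ is parallel to $u$ for $0<\arg z<\pi$.*

(c) *Put $u_+(z)=F(ze^{2\pi i})$, $u_-(z)=\overline{u_+(\bar z)}$ and $\psi(z)=c^{1/\alpha}n(z)+\delta$. Then $u$ is parallel to $e^{i\psi}u_++e^{-i\psi}u_-$ for $|\arg z|<\vartheta_0$.*

**Proof.** Let $r=-x$ and $D=z-cr^{-\alpha}$. On the tail the Schrödinger equation reads $y_{rr}=(D+\tilde q)y$. Its solutions continue analytically to $|r|>r_1$, $|\arg r|<\pi$.

For large $r$, expand $\sqrt D=\kappa(1-cr^{-\alpha}/z)^{1/2}$ in powers of $r^{-\alpha}$ and integrate term by term, a term $1/r$ giving $\ln r$. The resulting primitive $I(r,z)$ is odd in $\kappa$. By the Liouville–Green theorem [20, Ch. 6, Thm. 11.1], for $|\arg z|<3\pi$ there is a unique solution $y(r,z)$, analytic in $z$, such that
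$$y\sim\kappa^{-1/2}e^{-I},\qquad y_r\sim-\kappa^{1/2}e^{-I}\tag{3.6}$$
as $r\to\infty$ on rays with $|\arg r|<\pi$ and $|\arg(\kappa r)|\le\pi/2$. For $|\arg z|<\pi$ this is the Weyl solution.

Let $\vartheta=\arg z$, and consider the ray $r=se^{-i\vartheta/3}$, $s>0$. On it,
$$De^{-2i\vartheta/3}=|z|\,e^{i\vartheta/3}+cs^{-\alpha}e^{i(\pi-(2-\alpha)\vartheta/3)} .$$
Suppose that $\vartheta$ lies in a compact subset of $(0,2\pi+\vartheta_0)$, with $\vartheta_0$ small. Then the two angles on the right lie in $(-\pi,\pi)$ and differ by less than $\pi$. Hence $|D|\asymp|z|+s^{-\alpha}$, and $\operatorname{Re}I$ increases along the ray.

Continue $I$ along this ray down to $r=0$, and call its value there $I_0(z)$. The integrand of the error-control function, $|D^{-1/4}(D^{-1/4})_{rr}-\tilde qD^{-1/2}|$, is $O(s^{\alpha/2-2}+s^{\alpha/2-\beta})$. Therefore
$$e^{I_0(z)}y=D^{-1/4}\exp\Big(-\int_0^r\sqrt D\,dr\Big)\Big(1+O\big(s^{\alpha/2-1}+s^{\alpha/2+1-\beta}\big)\Big)\tag{3.7}$$
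for $s>2r_1$, uniformly in $z$, with the corresponding estimate for $y_r$.

In particular, the solutions $e^{I_0}y$ form a normal family as $z\to0$. Any limit solves the equation with $z=0$ and satisfies (3.7) on a ray. Applying the same theorem at $z=0$ shows that the continuation of $f$ is recessive on that ray and has the same normalization. So every limit equals $f$.

Now continue $y$ as a solution to $x=0$, and put $F=e^{I_0}(y,y_x)^T|_{x=0}\,/f'(0)$. This gives (a) and (b).

For (c), let $z>0$ and $y_j=y(\cdot,ze^{2\pi ij})$. Since $I$ is odd in $\kappa$, evaluating (3.6) on $\arg r=\mp\pi/2$ shows that the Wronskian of $y_0$ and $y_{\pm1}$ with respect to $r$ equals $\mp2i$. Hence $y_1+y_{-1}$ is a multiple of $y_0$. Also $y_{-1}=\overline{y_1}$ on the real axis.

Deform the ray defining $I_0(ze^{2\pi i})$ onto the positive axis, passing below the turning point $r_0=(c/z)^{1/\alpha}$. On $(0,r_0)$ we then have $\sqrt D=i|D|^{1/2}$, while $I$ is real on $(r_0,\infty)$. Thus $\operatorname{Im}I_0(ze^{2\pi i})=-c^{1/\alpha}n(z)$. Since $\arg f'(0)=\delta$, this proves (c) for $z>0$. It extends to the sector by analyticity. $\square$

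We take $\vartheta_0$ so small that $(\gamma+1)\vartheta_0<\pi/2$. Note that $u_-$ is analytic for $-\vartheta_0<\arg z<2\pi$, tends to $\bar v$ at the origin, and equals $\bar F$ on $\arg z=\pi$.

## 4. Removing the poles: The matrix $V(\zeta)$

From now on $z=\varepsilon^2\zeta$ and $k=\sqrt\zeta$, so that
$$\theta=\lambda(\xi k-4k^3),\qquad \psi=\lambda n(\zeta)+\delta.$$

We treat both parts of the theorem together. In case (i) the parameter is $A\in(0,A_c)$, and we put $B=\mu=0$. In case (ii) the parameter is $\mu\in(0,1)$. In either case $\xi$ is given by the last formula in (2.2). It suffices to let the parameter vary in a small compact interval. All contours are chosen to depend smoothly on it, and all estimates are uniform.

Let $\zeta_*=B$ in case (ii). In case (i) let $\zeta_*$ be the negative number $\zeta_0$ determined in Section 5. We call $(\zeta_*,A)$ the band. In case (i) it consists of the continuous part $(\zeta_0,0)$ and the discrete part $(0,A)$. The interval $(A,\infty)$ is saturated, and in case (ii) the interval $(0,B)$ is void.

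Let $U_*$ and $U_A$ be the discs of small radius $d$ about $\zeta_*$ and $A$, and let $R_0$ be large. In the upper half-plane, outside the discs, draw four disjoint curves.

- $\Gamma_1$ starts on $\partial U_*$, runs to the left just above the real axis until $\operatorname{Re}\zeta=-R_0$, and then goes vertically up.
- $\Gamma_2$ starts on $\partial U_A$ and runs to the right just above the axis until $|\zeta|=R_0$. It follows this circle up to $\arg\zeta=\pi/6$, and then goes along that ray to infinity.
- $\Gamma_3$ joins $\partial U_*$ to $\partial U_A$ just above the band.
- $\Gamma_4$ lies below $\Gamma_3$ in the sector $0<\arg\zeta<\vartheta_0/2$, and ends on $\partial U_A$. In case (ii) it starts on $\partial U_*$. In case (i) it leaves the origin along a ray.

For $j=1,2,4$, let $D_j$ be the region between $\Gamma_j$ and the part of the real axis that it follows. Let $D_3$ be the region below $\Gamma_3$ and outside $D_4$. Let $D_0$ be the rest of the upper half-plane outside the discs. Define
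$$V=\begin{cases}(e,\ \hat u)&\text{in }D_0,\\[2pt] \big(e,\ e^*/(2\kappa)\big)&\text{in }D_1,\\[2pt] \big(\bar v/(i\rho),\ i\rho\,u/[\bar v,u]\big)&\text{in }D_2,\\[2pt] \big(u_-/[u_-,\hat u],\ \hat u\big)&\text{in }D_3,\\[2pt] \big(u_-/[u_-,u_+],\ u_+\big)&\text{in }D_4,\end{cases}\tag{4.1}$$
and $V(\zeta)=\overline{V(\bar\zeta)}$ in the lower half-plane.

We have $\det V=1$. For small $\varepsilon$ there are no poles in these regions, nor on their boundaries in $(0,\infty)$. Indeed, $\operatorname{Im}(m+\kappa)>0$ above the axis. Also $[\bar v,u]\neq0$ when $\operatorname{Im}m\ge0$, because $\operatorname{Im}(f'(0)/f(0))>0$. The last two denominators in (4.1) tend to $i\rho$ by Lemma 1.

We now list the changes of $V$ across the boundaries. They follow from (3.5) and Lemma 1. The real axis is oriented to the right, and $\Gamma_2$ towards infinity.

**($V_a$)** There is no jump on $(0,B)$. On the rest of $(-\infty,A)$,
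$$V_+=V_-\begin{pmatrix}0&-W\\ 1/W&0\end{pmatrix},\qquad W=\begin{cases}i/(2|\kappa|),&\zeta<\min(0,\zeta_*),\\ i\rho\,(1+o(1)),&\zeta\in(\zeta_*,A).\end{cases}\tag{4.2}$$

**($V_b$)** Across $\Gamma_1$, the first column is unchanged, and the second changes by $O(1/|\kappa|)$ times the first.

**($V_c$)** Across $\Gamma_3$, the second column is unchanged, and the first changes by $O(1)$ times the second.

**($V_d$)** Across $\Gamma_4$, up to scalar factors $1+o(1)$, the first column is unchanged, and the second changes by $O(e^{-2i\psi})$ times the first. This uses Lemma 1(c) and the fact that $e^{-2i\psi}\to0$ uniformly on $\Gamma_4$.

**($V_e$)** On $\Gamma_2$ and on $(A,\infty)$,
$$V_+=V_-\begin{pmatrix}1/j&0\\ O(1+|\kappa|)&j\end{pmatrix},\qquad j=\begin{cases}\dfrac{[\bar v,u]}{i\rho\,(m+\kappa)}=e^{l}&\text{on }\Gamma_2,\\[10pt] -\dfrac{[v,u]}{[\bar v,u]}=e^{-2i\psi+l}&\text{on }(A,\infty).\end{cases}\tag{4.3}$$

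In each case (4.3) defines a continuous function $l(z)$, independent of $t$, with $l(z)\to0$ as $z\to0$. It is purely imaginary on the real axis. Since $m\sim\kappa$, it has a limit at infinity and is therefore bounded. Lemma 1 and Cauchy's estimates give $|z\,l'(z)|\le C(1+|z|^{-\gamma})$.

## 5. Endpoints of the band and auxiliary functions

Let $\sigma=-n'$. Evaluating two Beta integrals gives $\sigma(\zeta)=\pi\zeta^{-\gamma-1}/(2J_0(0))$. With principal branches, put
$$w(\zeta)=\frac{\sqrt{\zeta-A}\,\sqrt{\zeta-B}}{\sqrt\zeta},\qquad H(\zeta)=-6+\frac1\pi\int_A^\infty\frac{\sigma(s)\,ds}{w(s)(s-\zeta)},$$
$$\phi(\zeta)=\mp i\,n(A)+\int_A^\zeta w(s)H(s)\,ds,\qquad\pm\operatorname{Im}\zeta>0.\tag{5.1}$$

**Lemma 2.**

(a) *As $\zeta\to\infty$, we have $\phi=\xi k-4k^3+O(1)$ and $\phi'\sim-6k$.*

(b) *$H$ has positive derivative on $(-\infty,A)$, and has exactly one zero $\zeta_0$ there. In case (i), $\zeta_0<0$. In case (ii), $0<\zeta_0<B$ and $\int_0^BwH\,d\zeta=0$.*

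(c) *We have $\phi\pm in=\int_A^\zeta w\widetilde H\,ds$ for $\pm\operatorname{Im}\zeta>0$, where $\widetilde H$ is analytic off $(-\infty,B]$ and negative on $(B,\infty)$.*

**Proof.** (a) Write $\frac1{s-\zeta}=-\frac1\zeta+\frac{s}{\zeta(s-\zeta)}$. For $0<\gamma'<\min(\gamma,\frac12)$ this gives
$$H=-6-\frac{A^{-1/\alpha}J_0(\mu)}{2J_0(0)\,\zeta}+O\big(|\zeta|^{-3/2-\gamma'}\big).$$
Also $w=k-(A+B)/(2k)+O(k^{-3})$. By the formula for $\xi$, we get $\phi'=-6k+\xi/(2k)+O(|\zeta|^{-1-\gamma'})$, and (a) follows.

(b) The integrand is positive, so $H'>0$. Moreover $H(-\infty)=-6$ and $H(A-0)=+\infty$. In case (i), $H(0)=-6+A^{-1-1/\alpha}/(2+\alpha)$, which is positive because $A<A_c$. In case (ii), the mean of $H$ over $(0,B)$ with weight $|w|$ equals $-6+A^{-1-1/\alpha}J_1(\mu)/(2J_0(0))$. This vanishes by (2.2).

(c) Let $\tau(s)=\sigma(s)\sqrt{s/(s-B)}$, and set
$$\widetilde H(\zeta)=-6+\frac1\pi\int_A^\infty\frac{\tau(s)-\tau(\zeta)}{s-\zeta}\,\frac{ds}{\sqrt{s-A}}.$$
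Then $H=\widetilde H+\tau/\sqrt{A-\zeta}$, that is, $wH=w\widetilde H\pm i\sigma$. Since $\tau$ decreases on $(B,\infty)$, we have $\widetilde H<-6$ there. $\square$

On $(-\infty,0)\cup(B,A)$ we have $w_+=i|w|$, and on $(0,B)$ we have $w=-|w|$. Lemma 2 therefore gives
$$\begin{aligned}&\phi_++\phi_-=0&&\text{on }(-\infty,0)\cup(B,A),\\ &\phi_+-\phi_-=-2in,\quad\operatorname{Re}\phi<0&&\text{on }(A,\infty),\\ &\phi_+-\phi_-=-2i\Omega,\quad\operatorname{Re}\phi>0&&\text{on }(0,B),\end{aligned}\tag{5.2}$$
where $\Omega=n(A)+\int_B^A|w|H\,d\zeta>0$.

On the upper edge of $(-\infty,0)\cup(B,A)$, the upward derivative of $\operatorname{Re}\phi$ is $-|w|H$. On $(B,A)$, the upward derivative of $\operatorname{Re}(\phi+in)$ is $-|w|\widetilde H>0$.

It remains to look at the origin. In case (ii), $\phi-\phi_+(0)$ is the principal square root of a conformal coordinate, so $\operatorname{Re}\phi>0$ above the origin. In case (i), $\phi$ continues analytically from above across the origin, and $\operatorname{Re}(in)\to+\infty$ as $\zeta\to0$ along rays in $0<\arg\zeta<\vartheta_0$.

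Together with Lemma 2(a), these facts allow us to choose $R_0$, and then for any small $d$ the curves, so that for some $c_1>0$,
$$\begin{aligned}\operatorname{Re}\phi&\ge c_1(1+|\zeta|)^{3/2}&&\text{on }\Gamma_1,\\ \operatorname{Re}\phi&\le-c_1(1+|\zeta|)^{3/2}&&\text{on }\Gamma_2\cup\Gamma_3\cup[A+d,\infty),\\ \operatorname{Re}(\phi+in)&\ge c_1&&\text{on }\Gamma_4.\end{aligned}\tag{5.3}$$
Moreover, $\phi'_+(A)=i\sigma(A)$, and in case (ii) $\phi'(B)=0$. Hence, for small $d$,
$$\begin{aligned}\operatorname{Re}\phi&<0&&\text{in the upper half of }U_A,\\ \operatorname{Re}(\phi+in)&>0&&\text{in the upper half of }U_*\text{, in case (ii)}.\end{aligned}\tag{5.4}$$

In case (ii) we also need the value of $\Omega$. Let $X(\zeta)=\zeta w(\zeta)=\sqrt{\zeta(\zeta-A)(\zeta-B)}$. Then
$$\int_0^B\frac{ds}{|X|}=\int_A^\infty\frac{ds}{X}=\frac{2K}{\sqrt A},\qquad\int_B^A\frac{ds}{|X|}=\frac{2K'}{\sqrt A}.\tag{5.5}$$
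By (5.2), the function $\phi/X+4$ is the Cauchy integral of its jumps on $(0,B)$ and $(A,\infty)$. By Lemma 2(a), it equals $(\xi-2A-2B)/\zeta+o(1/\zeta)$ at infinity. Comparing the coefficients of $1/\zeta$ gives
$$-\frac{2K}{\pi}\,\Omega=\sqrt A\,\Big\{\xi-2(A+B)-\frac1\pi\int_A^\infty\frac{n\,ds}{X}\Big\}.\tag{5.6}$$

## 6. Nonlinear steepest descent analysis

We construct a sectionally analytic matrix $P$ whose jumps are close to the identity. A small correction then turns $P$ into an entire matrix, which is compared with $T$ in Section 7. Below, $\sigma_1$ and $\sigma_3$ are the usual Pauli matrices, and $M^{(1)},M^{(2)}$ denote the columns of a matrix $M$.

### 6.1 The Szegő function

Let $\chi$ be a smooth function of $|\zeta|$, equal to $0$ for $|\zeta|\le R_0+1$ and to $1$ for $|\zeta|\ge R_0+2$. In case (i) put $X=\sqrt{\zeta-A}$. Define
$$h(\zeta)=\frac{X(\zeta)}{2\pi i}\int\frac{h_0(s)\,ds}{X_+(s)(s-\zeta)},\qquad h_0=\begin{cases}\ln(2\rho|\kappa|)&\text{on }(\zeta_*,A),\\ -2i\delta+\chi l&\text{on }(A,\infty),\\ \chi l&\text{on }\Gamma_2,\\ -2i\Delta&\text{on }(0,B).\end{cases}\tag{6.1}$$
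The integral also runs over the mirror image of $\Gamma_2$, where $h_0(\bar s)=-\overline{h_0(s)}$.

The constant $\Delta$ occurs only in case (ii). It is fixed by the condition $\int h_0\,ds/X_+=0$, and is real by symmetry. By dominated convergence, the terms $\chi l$ contribute $o(1)$ to this condition. The measure $ds/|X|$ on $(B,A)$ is invariant under $s\mapsto AB/s$. Using (5.5), we find
$$\Delta=\delta+\frac{K'}{2K}\ln\!\big(2\rho\,\varepsilon\,(AB)^{1/4}\big)+o(1).\tag{6.2}$$

For large $s$ and $\zeta$ the kernel in (6.1) has size $|\zeta/s|^{1/2}|s-\zeta|^{-1}$. In case (ii) this holds after we use the condition on $\Delta$ to replace $(s-\zeta)^{-1}$ by $s/(\zeta(s-\zeta))$. On the unbounded parts of the contour, $h_0=O(1)$ and $s\,h_0'(s)=O(\lambda)$. Hence
$$h=O\big(\ln(1/\varepsilon)\big)\tag{6.3}$$
uniformly in $\zeta$, except near the points $\zeta_0$ and $0$ in case (i), where $h$ has logarithmic singularities.

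Put
$$\eta=h-\tfrac12\ln(2\kappa),\qquad \Phi=\lambda\phi+\eta.$$
Then
$$\eta_++\eta_-=\ln\rho\ \text{ on }(\zeta_*,A),\qquad \eta_++\eta_-=-\ln(2|\kappa|)\ \text{ for }\zeta<\min(0,\zeta_*).\tag{6.4}$$
In case (i), (6.4) shows that $(\eta-\frac12\ln\rho)/X$ has a removable singularity at $0$. So $\eta=O(\ln(1/\varepsilon))$ near the origin too.

Consequently $e^{\pm\eta}=O(\varepsilon^{-C}(1+|\zeta|)^{1/4})$ on the curves $\Gamma_j$, on the two circles, and on $(A,\infty)$. Since $\lambda$ is a negative power of $\varepsilon$, this factor is absorbed by the exponential decay in (5.3).

### 6.2 Parametrix for the outside region

Consider the Lamé potential
$$Q(y)=A-B-2A\operatorname{dn}^2(\sqrt A\,y+K\,|\,\mu),$$
which has period $L=2K/\sqrt A$. In case (i) it is the constant $-A$. We recall some classical facts; see [11].

The spectrum of $Q$, in the variable $\zeta$, is $(-\infty,0]\cup[B,A]$. Its Weyl vectors at $y=0$ are $(1,\mp g)^T$, where $g=\sqrt{\zeta(\zeta-A)/(\zeta-B)}$. Their Floquet multipliers are $e^{\mp pL}$. The exponent satisfies $p=k+O(1/k)$ at infinity, $p_++p_-=0$ on the spectrum, and $p_+-p_-=2\pi i/L$ on $(0,B)$.

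Let $T_Q(y;\zeta)$ be the transfer matrix of $Q$ from $0$ to $y$, and put
$$N(\zeta)=T_Q(y;\zeta)\,\frac1{\sqrt{2g}}\begin{pmatrix}1&1\\-g&g\end{pmatrix}e^{py\sigma_3}.$$
Then $\det N=1$. The jumps are $N_+=-iN_-\sigma_1$ on the spectrum and $N_+=N_-e^{2\pi iy\sigma_3/L}$ on $(0,B)$.

The matrix $N$ has at most fourth-root singularities at the ends of the spectrum, and is $O(|\zeta|^{1/4})$ at infinity on our contours. These bounds are uniform in $y\in\mathbb R$, because $N$ is $L$-periodic in $y$.

We choose $y=0$ in case (i), and
$$y=-\frac L\pi(\lambda\Omega+\Delta)\tag{6.5}$$
in case (ii). Outside the discs we define
$$M=Ne^{-\Phi\sigma_3},\qquad P=MV^{-1}.\tag{6.6}$$
By (5.2), (6.4) and (6.5), the matrix $M$ has no jump on $(0,B)$. On the rest of $(-\infty,A)$ it has the jump (4.2), with the $o(1)$ deleted.

**Lemma 3.** *Outside the discs, $P$ is analytic across $(-\infty,\zeta_*)$. On all its other contours there, $P_-P_+^{-1}=I+o(1)\,e^{-|\zeta|}$.*

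**Proof.** On $(-\infty,\zeta_*)$ the matrices $M$ and $V$ have the same jumps. In case (ii) we have $P=O(|\zeta|^{-1/2})$ at the origin, so that singularity is removable.

On the band, $P_-P_+^{-1}=N_-(1+o(1))^{\sigma_3}N_-^{-1}$. In case (i) this holds uniformly up to the origin, where $N$ is bounded.

On the remaining contours,
$$P_-P_+^{-1}=N\,e^{-\Phi_-\sigma_3}V_-^{-1}V_+e^{\Phi_+\sigma_3}\,N^{-1}.$$
Adding a multiple of the first column of $V$ to the second thus produces an entry with the factor $e^{-\Phi_+-\Phi_-}$. Adding a multiple of the second column to the first produces the factor $e^{\Phi_++\Phi_-}$. By ($V_b$)–($V_e$) and (5.3), all these entries are exponentially small in $\lambda(1+|\zeta|)^{3/2}$.

The diagonal entries equal $1$ on $\Gamma_1$ and $\Gamma_3$, and $1+o(1)$ on $\Gamma_4$. On $\Gamma_2\cup(A,\infty)$ they equal $e^{\mp(1-\chi)l}$, by (4.3), (5.2) and (6.1). This is $1+o(1)$, and it is exactly $1$ for $|\zeta|\ge R_0+2$. The lower half-plane follows by symmetry. $\square$

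### 6.3 Local parametrices at $\zeta=A$ and $\zeta=B$

We use the Airy construction of [4], written in terms of vectors. The point $B$ occurs only in case (ii).

At $A$, Lemma 2(c) provides a conformal coordinate $\omega$ with $\phi\pm in=-\frac23\omega^{3/2}$. We put
$$Y=e^{\pm i\psi}M^{(2)}\quad(\pm\operatorname{Im}\zeta>0),\qquad v_1=e^{i\psi}u_+,\qquad v_2=e^{-i\psi}u_-.$$
Then $v_0=v_1+v_2$ is parallel to $u$.

At $B$, since $H(B)>0$, there is a conformal coordinate $\omega$ with $\phi\pm i\Omega=\frac23\omega^{3/2}$. We put
$$Y=M^{(1)},\qquad v_1=-\frac{[e,u_-]}{[u_-,u_+]}\,u_+,\qquad v_2=\frac{[e,u_+]}{[u_-,u_+]}\,u_-.$$
Then $v_0=v_1+v_2=e$.

In both discs the band corresponds to $\omega<0$, and $Y$ is analytic off the band. By the jump of $M$, the vector $Y$ continues around $\omega=0$ and changes sign after two turns. Since $Y=O(|\omega|^{-1/4})$, we can write
$$Y=\big(\omega^{-1/4}Y_0+\omega^{1/4}Y_1\big)e^{-\frac23\lambda\omega^{3/2}}$$
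with $Y_0$ and $Y_1$ analytic in the disc.

Up to imaginary constants, $\eta-\frac12\ln\rho$ is an odd analytic function of $\sqrt\omega$. By (6.3) and Schwarz's lemma, its real part is $O(\sqrt d\,\ln(1/\varepsilon))$ in the disc. Hence $e^{\pm\eta}$, $Y_0$ and $Y_1$ are $O(\varepsilon^{-C\sqrt d})$, with $C$ independent of $d$.

Next we describe the outer matrix $P$ on the circle. On the arc in $D_4$ and its mirror image, (4.1) and (4.2) give $Pv_1=(1+o(1))Y$ with $\arg\omega$ near $\pi$, and $Pv_2=(1+o(1))Y$ with $\arg\omega$ near $-\pi$. Here the factors $1+o(1)$ are scalars.

On the rest of the upper half of the circle we modify $V$, keeping $\det V=1$.

- At $A$, replace the first column by a multiple of $u_-$. This adds $O(1)$ times the second column, and $\operatorname{Re}\phi<0$ on this arc.
- At $B$, replace the second column by a multiple of $u_+$. On the arc in $D_1$, where $\operatorname{Re}\phi>0$, this adds $O(1/\varepsilon)$ times the first column. Elsewhere it adds $O(e^{-2i\psi})$ times the first column, and (5.4) applies. On the arc in $D_3$, where $\operatorname{Re}\phi<0$, also replace the first column by a multiple of $e$.

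We make the mirror changes in the lower half-plane. As in Lemma 3, they alter $P$ by a left factor $I+o(1)$. The modified $P$ maps $v_0$ to $(1+o(1))Y$ with $|\arg\omega|<\pi$. It maps $v_1$ to $(1+o(1))Y$ with $\pi\le\arg\omega\le2\pi$, and $v_2$ to $(1+o(1))Y$ with $-2\pi\le\arg\omega\le-\pi$.

Now let $a_0=\operatorname{Ai}$ and $a_{1,2}(s)=-e^{\pm2\pi i/3}\operatorname{Ai}(e^{\pm2\pi i/3}s)$, so that $a_0=a_1+a_2$. Define $P$ inside the disc by
$$Pv_j=2\sqrt\pi\,\Big(\lambda^{1/6}a_j(\lambda^{2/3}\omega)\,Y_0-\lambda^{-1/6}a_j'(\lambda^{2/3}\omega)\,Y_1\Big),\qquad j=0,1,2.\tag{6.7}$$
These three conditions are consistent, and they define an analytic matrix.

We have $2\sqrt\pi\,a_j(s)=s^{-1/4}e^{-\frac23s^{3/2}}(1+O(s^{-3/2}))$, with the corresponding formula for $a_j'$ [26, §9.7]. For $j=0,1,2$ this holds in closed subsectors of
$$|\arg s|<\pi,\qquad \frac\pi3<\arg s<\frac{7\pi}3,\qquad -\frac{7\pi}3<\arg s<-\frac\pi3,$$
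respectively. These sectors cover the ranges above. Hence, on the circle,
$$P_{\rm in}P_{\rm out}^{-1}=I+o(1)+O\big(\lambda^{-1}\varepsilon^{-C\sqrt d}\big).\tag{6.8}$$
This is $I+o(1)$ once $d$ is small enough.

### 6.4 Local parametrix at $\zeta=\zeta_0$

This point occurs only in case (i). We use the parabolic cylinder parametrix of Its [17] and of [7], with an index that depends on $\zeta$, as in [18].

Continue $\kappa$, $\phi$, $N$, $\hat u=F/[e,F]$ and $u_-$ from the upper half of $U_*$ to the whole disc. Continue $\eta$ and $M$ from the upper half to the universal cover of $U_*\setminus\{\zeta_0\}$. By Lemma 2(b), the equation
$$\lambda\big(\phi(\zeta)-\phi(\zeta_0)\big)=\tfrac i4\,\omega^2$$
defines a conformal coordinate that is real and increasing on the real axis. On the circle, $|\omega|\asymp\sqrt\lambda$. We let $\Gamma_3$ and $\Gamma_1$ meet the circle at $\arg\omega=\pi/4$ and $3\pi/4$.

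Put
$$v_1=\frac{u_-}{[u_-,\hat u]},\qquad v_2=\hat u,\qquad v_3=e,\qquad v_4=\frac{e^*}{2\kappa},$$
and let $S_j$ be the sector $|\arg\omega-(2j-3)\pi/4|\le\pi/2$. By (4.1) and (4.2), the outer matrix satisfies, on the part of the circle in $S_j$,
$$Pv_j=(1+o(1))M^{(1)}\quad(j=1,3),\qquad Pv_j=(1+o(1))M^{(2)}\quad(j=2,4).\tag{6.9}$$

Since $[v_1,v_2]=[v_3,v_2]=[v_3,v_4]=1$, we can write
$$v_1=v_3+s_1v_2,\qquad v_4=v_2+s_2v_3,\qquad 1-s_1s_2=[v_1,v_4]=:e^{2\pi\nu}.\tag{6.10}$$
By (3.5), $s_1=1/(i\rho)+o(1)$. We may take $\nu(\zeta)$ analytic, with
$$\nu=\nu_0+o(1),\qquad\nu_0=-\frac1{2\pi}\ln(-2i\rho\kappa).$$
Thus $\operatorname{Re}\nu\asymp\ln(1/\varepsilon)$ and $|\operatorname{Im}\nu|\le Cd+o(1)$.

Consider the Weber system
$$\frac{dZ}{d\omega}=\begin{pmatrix}-i\omega/2&1\\ \nu&i\omega/2\end{pmatrix}Z.$$
Let $Z_j$ be the solution that is recessive on the central ray of $S_j$, normalized so that in $S_j$
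$$\begin{aligned}Z_j&=\omega^{i\nu}e^{-i\omega^2/4}\big((1,0)^T+O(\nu^2/\omega)\big),&& j=1,3,\\ Z_j&=\omega^{-i\nu}e^{i\omega^2/4}\big((0,1)^T+O(\nu^2/\omega)\big),&& j=2,4.\end{aligned}\tag{6.11}$$
The components of $Z_j$ are parabolic cylinder functions, entire in $\omega$ and $\nu$. For example, the first components of $Z_1$ and $Z_3$ are $e^{\pi\nu/4}D_{i\nu}(e^{\pi i/4}\omega)$ and $e^{-3\pi\nu/4}D_{i\nu}(-e^{\pi i/4}\omega)$.

The errors in (6.11) are uniform for $|\omega|\asymp\sqrt\lambda$ and $\nu=O(\ln\lambda)$. This follows from
$$D_a(s)=\frac{s^ae^{-s^2/4}}{\sqrt{2\pi}}\int\Big(1+\frac{i\tau}s\Big)^ae^{-\tau^2/2}d\tau,\qquad|\arg s|\le\frac\pi2,$$
where the real line of integration is turned by at most $\pi/8$ to avoid $\tau=is$; see [26, §12.5].

From (6.11), $[Z_1,Z_2]=[Z_3,Z_2]=[Z_3,Z_4]=1$ and $[Z_1,Z_4]=e^{2\pi\nu}$. Thus the $Z_j$ satisfy relations of the form (6.10), with multipliers $s_1',s_2'$ such that $s_1's_2'=s_1s_2$. The Wronskian of $D_a(s)$ and $D_a(-s)$ gives
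$$s_1'=[Z_3,Z_1]=-\frac{\sqrt{2\pi}\,e^{\pi i/4-\pi\nu/2}}{\Gamma(-i\nu)}.$$
Let $b=(s_1/s_1')^{1/2}$. By Stirling's formula, $b^{\pm1}$ is bounded by a power of $\ln(1/\varepsilon)$. The vectors $bZ_1$, $Z_2/b$, $bZ_3$, $Z_4/b$ satisfy exactly the relations (6.10).

We may therefore define $P$ in $U_*$ by $Pv_j=bEZ_j$ for $j=1,3$ and $Pv_j=b^{-1}EZ_j$ for $j=2,4$, where
$$E=M\,\Big(b\,\lambda^{i\nu/2}\,\big(\omega/\sqrt\lambda\big)^{i\nu_0}e^{-i\omega^2/4}\Big)^{-\sigma_3}.$$

We check that $E$ is analytic and not too large. By (6.4), $\eta$ increases by $2\pi\nu_0$ after one turn around $\zeta_0$. Hence $\eta+i\nu_0\ln(\omega/\sqrt\lambda)$ is analytic at $\zeta_0$, and so is $E$. This function is $O(\ln(1/\varepsilon))$ in a fixed disc, and its real part equals $\frac12\ln\rho$ on the real diameter. It follows that $E^{\pm1}=O(\varepsilon^{-Cd})$ in $U_*$, with $C$ independent of $d$.

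Finally, $(\omega/\sqrt\lambda)^{i(\nu-\nu_0)}=1+o(1)$ on the circle. By (6.9) and (6.11),
$$P_{\rm in}P_{\rm out}^{-1}=I+o(1)+O\big(\lambda^{-1/2}\varepsilon^{-Cd}\big),\tag{6.12}$$
which is $I+o(1)$ once $d$ is small enough. We now fix such a $d$.

### 6.5 The final transformation

Let $\Sigma$ consist of the curves $\Gamma_j$, their mirror images, the two circles, and the part of $(\zeta_*,\infty)$ outside the discs. This contour does not depend on $t$. By Lemma 3, (6.8) and (6.12),
$$J:=P_-P_+^{-1}=I+o(1)\,e^{-|\zeta|}\qquad\text{on }\Sigma.$$

By the standard Neumann series argument [4], for large $t$ the problem $R_+=R_-J$, $R(\infty)=I$, has a solution with $L^2$ boundary values. Along the rays $\arg\zeta=\pm\pi/4$ and $\pm3\pi/4$ it satisfies
$$R(\zeta)=I+\frac{R_1}{\zeta}+O(\zeta^{-2}),\qquad R_1=o(1)\ \text{ as }t\to\infty.\tag{6.13}$$

The product $RP$ has no jumps, and $P$ is locally bounded. Hence $RP$ is entire. By (6.6), (6.3) and Lemma 2(a), its order is at most $3/2$.

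## 7. Proof of Theorem 1

Fix a large $t$. The matrix $\mathcal C=RPT^{-1}$ is entire, of order at most $3/2$.

Far out on the rays $\arg\zeta=\pm\pi/4$ we have $V=(e,\hat u)$. On the rays $\arg\zeta=\pm3\pi/4$, where $\operatorname{Re}\phi$ grows like $|\zeta|^{3/2}$, replacing $V$ by $(e,\hat u)$ changes $P$ by a factor exponentially close to $I$. Now use (3.3), (6.3), (6.13) and Lemma 2(a). On all four rays they give
$$\mathcal C=\begin{pmatrix}O(1)&O(|\zeta|^{-1/2})\\ O(|\zeta|^{1/2})&O(1)\end{pmatrix}.$$
The rays cut the plane into right angles, and $3/2<2$. By the Phragmén–Lindelöf principle and Liouville's theorem, $\mathcal C$ is constant and $\mathcal C_{12}=0$.

On $\arg\zeta=\pi/4$, the first row of $RM$ is therefore $\mathcal C_{11}$ times the first row of $T(e,\hat u)$. The factors $e^{\mp\Phi}$ cancel when the two entries are multiplied, and (3.4) yields
$$(RN)_{11}(RN)_{12}=\frac{\mathcal C_{11}^2}{2\varepsilon k}\Big(1-\frac{q(x,t)}{2\varepsilon^2\zeta}+o(\zeta^{-1})\Big).\tag{7.1}$$

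The columns of $N$ are multiples of the Weyl vectors of $Q$ at $y$, and $\det N=1$. Applying (3.2) to $Q$, we get
$$N_{11}N_{12}=\frac1{2k}\Big(1-\frac{Q(y)}{2\zeta}+o(\zeta^{-1})\Big),\qquad N_{21}N_{22}\sim-\frac k2,$$
and $N_{11}N_{22}+N_{12}N_{21}=O(k^{-3})$. Substitute these and (6.13) into (7.1). The leading terms give $\mathcal C_{11}^2=\varepsilon$, and the next ones give
$$\varepsilon^{-2}q(x,t)=Q(y)-4(R_1)_{11}+2(R_1)_{12}^2=Q(y)+o(1).\tag{7.2}$$

In case (i), $Q=-A$, and (2.5) follows.

In case (ii), (6.5), (5.6) and (6.2) show that $\sqrt A\,y+K=\Theta+o(1)$. This proves (2.6), uniformly for $\mu$ in compact subsets of $(0,1)$.

It remains to prove the claim about $\mu\mapsto\xi$ made after (2.2). The map is continuous, and by (2.2),
$$\xi=6A\big(1+\mu-2J_0(\mu)/J_1(\mu)\big).$$

As $\mu\to0$, the integrals $J_0$ and $J_1$ tend to the Beta values $\mathrm B(\gamma+\frac12,\frac12)$ and $\mathrm B(\gamma+\frac32,\frac12)$, whose ratio is $1+\alpha/2$. Hence $A\to A_c$ and $\xi\to\xi_c$.

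As $\mu\to1$, both integrals diverge at $s=1$. The quotient of the $\tau$-integrals in $J_1$ is bounded, and it tends to $3/2$ as $(s,\mu)\to(1,1)$. Hence $J_1/J_0\to3/2$, so that $A\to\infty$ and $\xi\sim4A\to\infty$.

Finally, fix $\mu$ and let $t\to\infty$ along $x=\xi(\mu)\varepsilon^2t$. Since $\Omega>0$, we have $\Theta\to-\infty$. By (7.2), the upper and lower limits of $\varepsilon^{-2}q$ are $B-A$ and $-A-B$. These limits depend only on $\xi$, and they determine $\mu=B/A$. So $\mu\mapsto\xi$ is injective, and is therefore an increasing homeomorphism onto $(\xi_c,\infty)$. This completes the proof. $\square$

## 8. Special cases and comparison with known results

### 8.1 The Coulomb tail

For $\alpha=1$ we have $\varepsilon^2=\sqrt{c/t}$, $\xi=x/\sqrt{ct}$, $n(\zeta)=\pi/(2\sqrt\zeta)$ and $\xi_c=-2\sqrt2$. For $\xi$ in compact subsets of $(-\infty,-2\sqrt2)$, formula (2.5) becomes
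$$q(x,t)=-\frac{x+\sqrt{x^2+24ct}}{12t}+o(t^{-1/2}).$$
To the right of the curve $x=-\sqrt{8ct}$, the solution oscillates with amplitude of order $t^{-1/2}$ and wavelength of order $t^{1/4}$.

### 8.2 Decay at a fixed point

Since $\xi_c<0$, every fixed $x$ falls under part (ii). With $A$ and $B$ taken at $\xi=0$, the quantity $t^{\alpha/(1+\alpha)}q(0,t)$ has upper limit $-c^{1/(1+\alpha)}(A-B)$ and lower limit $-c^{1/(1+\alpha)}(A+B)$. In particular it does not converge, and $q(0,t)$ has exact order $t^{-\alpha/(1+\alpha)}$.

### 8.3 Comparison with step-like and rapidly decaying data

The following remarks are consistency checks and play no part in the proof.

Formula (2.5) is the solution of the Hopf equation $q_t=6qq_x$ with initial value $-c|x|^{-\alpha}$ on $x<0$. The wave (2.6) has the cnoidal phase velocity $2\varepsilon^2(A+B)$. One of its three branch points stays at $0$, as in the formal quasi-simple waves of Gurevich, Krylov and Mazur [15]. As $\mu\to1$, the relation $\xi\sim4A$ is the soliton velocity law.

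As $\alpha\to0$, the critical curve tends to $x=-6ct$. This is the trailing edge of the shock wave produced by a step of height $c$ [9, 16]. As $\alpha\to2$, the scales tend to $x\sim t^{1/3}$ and $q\sim t^{-2/3}$, which are those of the self-similar zone in [1]. Theorem 1 thus interpolates between these two classical regimes.
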